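\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\G{\mathbb G}
\def\cA{\mathcal A}
\def\cV{\mathcal V}
\def\De{\mathfrak D^\ve}
\def\dv{\operatorname{div}}
\def\sgn{\operatorname{sgn}}
\def\fin{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}

\begin{document}

\title{On the homogenization of scalar conservation laws with ill-prepared data in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entropy solutions of $\partial_tu+\dv A(x/\ve,u)=0$ in $\R^d$, where the flux is periodic in the fast variable. For general fluxes in several dimensions, the limit $\ve\to0$ was known when the initial profile is a stationary solution of the cell problem (A.-L.~Dalibard, 2009). As a rule, this excludes even initial data that do not depend on $\ve$. We treat arbitrary initial profiles, assuming that barriers keep the solutions bounded. If the flux is non-degenerate, or independent of the fast variable, the whole family converges weakly and admits a strong corrector. The corrector is almost periodic in the fast time and is determined by a uniquely solvable effective problem. The oscillations in time may persist and change the weak limit. For degenerate fluxes homogenization can fail: in dimension three there are a smooth periodic flux and a smooth datum, independent of $\ve$, for which the solutions are uniformly bounded and have no weak limit. The proofs rest on the dilation technique, combined with compactness and uniqueness for the local problem at a frozen macroscopic point.
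\end{abstract}

\section{Introduction}

Conservation laws with a rapidly varying flux describe the displacement of one fluid by another in a heterogeneous rock when capillarity is neglected. They also arise in sedimentation and in traffic flow. The model problem is
\begin{equation}\label{micro}
\partial_tu^\ve+\dv_x\Big[A\Big(\frac x\ve,u^\ve\Big)\Big]=0\quad\text{in }(0,\infty)\times\R^d,\qquad u^\ve(0,\cdot)=u_0^\ve ,
\end{equation}
where $A(y,u)$ is periodic in $y$ and $u_0^\ve$ behaves like $u_0(x,x/\ve)$. One asks whether $u^\ve$ has a limit as $\ve\to0$, and what determines it.

The data are called {\it well prepared} if $u_0(x,\cdot)$ is, for almost every $x$, an entropy solution of the cell problem $\dv_y[A(y,v)]=0$. This is a severe restriction. Unless $A$ is divergence free in $y$, constants do not in general solve the cell problem, so a datum $u_0^\ve=u_0(x)$ is ill prepared. Our aim is to remove the restriction.

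We first recall the earlier work. For $d=1$ the primitive of $u^\ve$ solves a Hamilton--Jacobi equation, and for coercive fluxes weak convergence follows from the theorem of Lions, Papanicolaou and Varadhan \cite{lpv}. Correctors and initial layers for one-dimensional equations with an oscillating source were studied in \cite{es,as}. In several dimensions, linear transport and fluxes of the form $b(y)f(u)$ with $\dv b=0$ were considered in \cite{hx,e,af,jt}. For fluxes independent of $y$, the damping of initial oscillations under nonlinearity conditions was established in \cite{ee,panov13}. When a viscosity $\ve\Delta u$ is added, Dalibard obtained a scalar effective law for both well-prepared and ill-prepared data \cite{d06,d07}.

The closest work is Dalibard's treatment of (\ref{micro}) with a general flux \cite{d09}. For well-prepared data lying between two stationary solutions, she proved strong two-scale convergence to the solution of a kinetic problem in which the slow and fast variables are coupled. To our knowledge, the ill-prepared case has remained open for $d\ge2$, even at the level of weak convergence. The obstacle is the behavior for large times of the local evolution problem, whose solutions need not approach a stationary state.

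We obtain three results.
\begin{itemize}
\item[-] Homogenization holds, in every dimension, as soon as the local orbits of the initial profiles are relatively compact in $L^1$ (Theorem \ref{main}). This covers all data lying between barriers when the flux is non-degenerate or independent of $y$ (Corollary \ref{cor}). It also covers well-prepared data.
\item[-] The effective problem must involve time-dependent cell solutions, even for non-degenerate fluxes (Proposition \ref{osc}).
\item[-] The compactness hypothesis cannot be dropped. For $d=3$ there is a smooth periodic flux for which a fixed smooth datum produces a bounded family with no weak limit (Theorem \ref{fail}). Thus the theorem of \cite{lpv} has no unconditional analogue for conservation laws in three dimensions.
\end{itemize}
We do not know whether homogenization can fail for a degenerate flux when $d=2$.

The method is taken from the paper of Amaziane, Jurak, Pankratov and Vrba\v ski \cite{ajpv} on two-phase flow in double porosity media, which builds on \cite{adh,blm}. There the solution is dilated to a reference cell and the slow variable is frozen. Compactness is obtained for the frozen functions, along subsequences that depend on the point, and uniqueness for the local problem removes this dependence. We apply the same scheme in the fast time $t/\ve$. At a frozen point, compactness of the local orbit produces limit states, and the contraction property singles out one almost periodic solution. For positive macroscopic times, the same property shows that every limit of the dilated functions is a superposition of such solutions.

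Several other ideas are borrowed. The almost periodicity of compact limit sets of contraction semigroups is due to Dafermos and Slemrod \cite{ds}. Our minimization argument is a variant of the asymptotic center method \cite{edel}. The use of particular solutions in place of Kruzhkov's constants appears in \cite{ap,d06}, and the filtering of a fast group in \cite{schochet}. The reduction of Young measures follows \cite{diperna,egh,panov96}. The category argument is of the kind used in \cite{fh}.

The paper has five further sections. Section \ref{s2} contains the assumptions and the known results that we use. Section \ref{s3} gives the uniform estimates. In Section \ref{s4} we study the compact orbits of the local problem. Section \ref{s5} deals with the dilated functions; its central step is Lemma \ref{ident}. The main results are stated and proved in Section \ref{s6}.

\section{Formulation of the problem}\label{s2}

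We describe the microscopic problem in subsection \ref{s21} and the local problem in subsection \ref{s22}. The hypotheses on the data are listed in subsection \ref{s23}.

\subsection{Microscopic model}\label{s21}

Let $Y=(0,1)^d$. Functions on $Y$ are identified with periodic functions on $\R^d$ and with functions on $\T^d=\R^d/\mathbb Z^d$. We always assume:
\begin{itemize}
\item[(A.1)] $A\in C^\infty(\T^d\times\R;\R^d)$, $|\partial_uA|\le L$, and $\nabla_y\partial_uA$ is bounded.
\end{itemize}
The global bounds are harmless, since the solutions of interest will stay in a fixed interval. Put
\[
q(y,\lambda,r)=\sgn(\lambda-r)\,\big(A(y,\lambda)-A(y,r)\big).
\]
This function is symmetric in $(\lambda,r)$, is $L$-Lipschitz in each of these variables, and vanishes for $\lambda=r$.

\begin{definition}
A function $u$, bounded on every strip $(0,T)\times\R^d$, is an entropy solution of (\ref{micro}) if for all $r\in\R$ and all $0\le\varphi\in C^1_c([0,\infty)\times\R^d)$
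\begin{multline}\label{ent}
\iint\Big\{|u-r|\,\partial_t\varphi+q\Big(\frac x\ve,u,r\Big)\cdot\nabla\varphi-\frac1\ve\sgn(u-r)\,(\dv_yA)\Big(\frac x\ve,r\Big)\varphi\Big\}\,dx\,dt\\
+\int|u_0^\ve-r|\,\varphi(0,x)\,dx\ge0 .
\end{multline}
\end{definition}

For fixed $\ve$ we use the following parts of Kruzhkov's theory \cite{k}. They remain true for non-periodic coefficients with bounded derivatives.
\begin{itemize}
\item[(K.1)] Every bounded datum has a unique entropy solution. It is a weak solution and belongs to $C([0,\infty);L^1_{loc})$. Its supremum on a strip is bounded in terms of that of the datum.
\item[(K.2)] If $u,v$ are entropy solutions, $t_1<t_2$ and $0\le\varphi\in C^1_c$, then
\[
\Big[\int|u-v|\,\varphi\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big\{|u-v|\,\partial_t\varphi+q\Big(\frac x\ve,u,v\Big)\cdot\nabla\varphi\Big\}\,dx\,dt .
\]
\item[(K.3)] For concentric balls,
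$\int_{B_R}(u-v)_+(t_2)\,dx\le\int_{B_{R+L(t_2-t_1)}}(u-v)_+(t_1)\,dx$.
\item[(K.4)] Bounded $L^1_{loc}$ limits of entropy solutions are entropy solutions. If the fluxes converge in $C^\infty_{loc}$, the datum is fixed and the solutions are uniformly bounded, then the solutions converge in $L^1_{loc}$ to that of the limit flux.
\end{itemize}
The last assertion follows from Kruzhkov's estimates of the $L^1$ modulus of continuity and from uniqueness.

\subsection{The local problem}\label{s22}

In the variables $\tau=t/\ve$, $y=x/\ve$ the equation becomes
\begin{equation}\label{local}
\partial_\tau v+\dv_y[A(y,v)]=0 .
\end{equation}
For $\psi\in L^\infty(\T^d)$, let $S_\tau\psi$ be the entropy solution with datum $\psi$. It is periodic in $y$. We write $\|\cdot\|$ for the norm of $L^1(Y)$ and $\langle\cdot\rangle$ for the mean over $Y$. The semigroup $S_\tau$ preserves the order and satisfies
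\begin{equation}\label{contr}
\|S_\tau\psi-S_\tau\psi'\|\le\|\psi-\psi'\|,\qquad\langle S_\tau\psi\rangle=\langle\psi\rangle .
\end{equation}
The {\it orbit} of $\psi$ is the set $\{S_\tau\psi:\tau\ge0\}$. We call $\psi$ {\it stationary} if its orbit is a point.

A flux is {\it non-degenerate} on an interval $I$ if, for almost every $y$, there is no $\xi\in\R^d\setminus\{0\}$ for which $u\mapsto\xi\cdot A(y,u)$ is affine on a nontrivial subinterval of $I$. We need the following result of Panov \cite{panov10}.

\begin{theorem}\label{panov}
Let $O\subset\R^d$ be open and let $I$ be a compact interval. Consider a smooth flux that is non-degenerate on $I$ for $y\in O$. Then every sequence of entropy solutions of (\ref{local}) in $(0,1)\times O$ with values in $I$ is relatively compact in $L^1_{loc}((0,1)\times O)$.
\end{theorem}

\subsection{Assumptions on the data}\label{s23}

Below $[\,\cdot\,]$ is the integer part, taken componentwise.
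\begin{itemize}
\item[(A.2)] There is a function $u_0(x,y)$ such that, for every ball $B$,
\[
\int_B\int_Y\Big|u_0^\ve\Big(\ve\Big[\frac x\ve\Big]+\ve y\Big)-u_0(x,y)\Big|\,dy\,dx\to0\quad\text{as }\ve\to0 .
\]
\item[(A.3)] There are a compact interval $I$ and barriers $\psi_\pm\in L^\infty(\T^d)$ such that $\psi_-(x/\ve)\le u_0^\ve(x)\le\psi_+(x/\ve)$, and $S_\tau\psi_\pm$ take their values in $I$ for all $\tau\ge0$.
\item[(A.4)] For almost every $x$, the orbit of $u_0(x):=u_0(x,\cdot)$ is relatively compact in $L^1(Y)$.
\end{itemize}
Condition (A.2) holds for bounded data independent of $\ve$, and for $u_0^\ve=u_0(x,x/\ve)$ with $u_0$ continuous. Condition (A.3) holds if the data lie between two bounded stationary solutions, as in \cite{d09}. Condition (A.4) is trivial for well-prepared data. It is verified in the main cases in Lemma \ref{comp}.

\medskip
\noindent{\bf Notational convention.} The letter $C$ stands for constants independent of $\ve$.

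\section{A priori uniform estimates}\label{s3}

The only estimates we need come from comparison with rescaled local solutions.

\begin{lemma}\label{apriori}
Assume (A.1) and (A.3). Then $u^\ve$ takes its values in $I$. Moreover, let $t\ge0$, $\sigma>0$ and $0\le\varphi\in C^1_c(\R^d)$, and let $\psi$ be periodic with values in $I$. Then
\begin{multline}\label{short}
\int\varphi\,\Big|u^\ve(t+\ve\sigma,x)-(S_\sigma\psi)\Big(\frac x\ve\Big)\Big|\,dx\\
\le\int\varphi\,\Big|u^\ve(t,x)-\psi\Big(\frac x\ve\Big)\Big|\,dx+C_\sigma\,\ve\int|\nabla\varphi|\,dx ,
\end{multline}
where $C_\sigma$ does not depend on $t$, $\psi$ or $\varphi$.
\end{lemma}

\pf{Lemma \ref{apriori}} The function $(t',x)\mapsto(S_{(t'-t)/\ve}\psi)(x/\ve)$ is an entropy solution of the equation in (\ref{micro}) for $t'>t$. Taking $t=0$, $\psi=\psi_\pm$ and using (K.3), we get the first assertion. For the second, apply (K.2) on $(t,t+\ve\sigma)$. On this interval the flux $q$ is bounded by a constant depending only on $\sigma$, by (K.1) applied to (\ref{local}). \fin

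\section{Compactness results for the local problem}\label{s4}

We first give criteria for (A.4). We then show that a compact orbit is asymptotic to exactly one almost periodic solution. Finally, we characterize these solutions as fixed points of a semigroup.

\subsection{Compactness of the orbits}

\begin{lemma}\label{comp}
Let $S_\tau\psi$ take its values in $I$ for all $\tau\ge0$. If $A$ is non-degenerate on $I$, or if $A$ does not depend on $y$, then the orbit of $\psi$ is relatively compact in $L^1(Y)$.
\end{lemma}

\pf{Lemma \ref{comp}} Consider the first case. By continuity in time it suffices to treat sequences $\tau_n\to\infty$. By Theorem \ref{panov}, a subsequence of the functions $(\sigma,y)\mapsto(S_{\tau_n-1+\sigma}\psi)(y)$ converges in $L^1((0,1)\times Y)$. A further subsequence converges in $L^1(Y)$ for some fixed $\sigma\in(0,1)$. By (\ref{contr}), the corresponding $S_{\tau_n}\psi$ form a Cauchy sequence.

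In the second case $S_\tau$ commutes with translations. By (\ref{contr}) it does not increase the $L^1$ modulus of continuity, and the Kolmogorov--Riesz criterion applies. \fin

\subsection{Almost periodic solutions}

Almost periodicity is understood in the sense of Bohr. We refer to \cite{lz} for its elementary properties.

\begin{definition}
The set $\cA\subset L^1(Y)$ consists of all $k$ such that $S_\tau k$ takes its values in $I$ for $\tau\ge0$, and $\tau\mapsto S_\tau k$ extends to an almost periodic function $\R\to L^1(Y)$.
\end{definition}

An almost periodic function $h$ is the uniform limit of translates $h(\cdot+\tau_n)$ with $\tau_n\to+\infty$. Hence the extension is unique, has values in $I$, and satisfies $S_\sigma h(\tau)=h(\tau+\sigma)$ for $\tau\in\R$, $\sigma\ge0$. We denote it again by $S_\tau k$. In this way $(S_\tau)_{\tau\in\R}$ is a group acting on $\cA$.

\begin{lemma}\label{aper}
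{\rm(i)} If $k,l\in\cA$, then $\|S_\tau k-S_\tau l\|=\|k-l\|$ for all $\tau\in\R$.

{\rm(ii)} If $k,l\in\cA$, then $k\vee l=\max(k,l)$ and $k\wedge l=\min(k,l)$ belong to $\cA$, and $S_\tau$ commutes with both operations.

{\rm(iii)} Let the orbit of $\psi$ be relatively compact, with values in $I$. Then there is exactly one $\Pi\psi\in\cA$ such that $\|S_\tau\psi-S_\tau\Pi\psi\|\to0$ as $\tau\to+\infty$. For two such functions, $\|\Pi\psi-\Pi\psi'\|\le\|\psi-\psi'\|$.
\end{lemma}

\pf{Lemma \ref{aper}} (i) The function $\tau\mapsto\|S_\tau k-S_\tau l\|$ is almost periodic and nonincreasing, hence constant.

(ii) For $\tau\ge0$ we have $S_\tau(k\vee l)\ge S_\tau k\vee S_\tau l$. Since $2\langle k\vee l\rangle=\langle k\rangle+\langle l\rangle+\|k-l\|$, both sides have the same mean by (i) and (\ref{contr}). They are therefore equal, and the right-hand side is almost periodic. The minimum is treated in the same way.

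(iii) We argue as in \cite{ds}. Let $K$ be the set of limit points of $S_\tau\psi$ as $\tau\to\infty$. It is nonempty and compact, and $S_\sigma K\subset K$. If $S_{\tau_n}\psi\to k$, any limit point of $S_{\tau_n-\sigma}\psi$ is mapped to $k$ by $S_\sigma$. Thus $S_\sigma K=K$.

A nonexpansive surjection of a compact metric space is an isometry. So $S_\tau$ extends to a continuous group of isometries of $K$. The map $k\mapsto(S_\tau k)_{\tau\in\R}$ is then an isometry of $K$ into $C_b(\R;L^1(Y))$, and its compact range is invariant under translations. By Bochner's criterion, $K\subset\cA$.

Choose $\tau_n\to\infty$ with $S_{\tau_n}\psi\to k\in K$, and extract a subsequence such that $S_{-\tau_n}k\to l\in K$. For $\tau\ge\tau_n$,
\[
\|S_\tau\psi-S_\tau l\|\le\|S_{\tau_n}\psi-k\|+\|S_{-\tau_n}k-l\| ,
\]
and the right-hand side tends to zero as $n\to\infty$. So $\Pi\psi=l$ has the required property. Uniqueness and the last inequality follow from (i) and (\ref{contr}). \fin

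We shall apply (iii) to $\psi=u_0(x)$, which lies between $\psi_-$ and $\psi_+$. The subsequences in the proof depend on $x$, but the result does not depend on their choice. Since $\Pi$ is Lipschitz, $x\mapsto\Pi u_0(x)$ is measurable.

\subsection{The group of phases}

Take a dense sequence in $\cA$, and let $\Lambda\subset\R$ be the countable group generated by the Fourier exponents of its orbits. Let $\G$ be the dual of the discrete group $\Lambda$, written additively, with Haar probability measure $d\omega$. It is compact and metrizable. The homomorphism $\iota:\R\to\G$ given by $\iota(\tau)=(\gamma\mapsto e^{i\gamma\tau})$ has dense range. Testing with characters shows that the flow $\omega\mapsto\omega+\iota(\tau)$ is ergodic, and that
\begin{equation}\label{equi}
\int F\big(t,\iota(t/\ve)\big)\,dt\to\int\!\!\int_\G F(t,\omega)\,d\omega\,dt\qquad\text{for }F\in C_c([0,\infty)\times\G).
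\end{equation}

For every $k\in\cA$ there is a unique $\widehat k\in C(\G;L^1(Y))$ with $\widehat k(\iota(\tau))=S_\tau k$. For the members of the dense sequence this follows from approximation by trigonometric polynomials. For the others it follows by uniform convergence from Lemma \ref{aper}(i). The same lemma gives
\begin{equation}\label{iso}
\|\widehat k(\omega)-\widehat l(\omega)\|=\|k-l\|\qquad\text{for all }\omega\in\G .
\end{equation}

Let $\mathcal B\subset L^1(\G\times Y)$ be the set of functions with values in $I$. For $w\in\mathcal B$ and $\sigma>0$ put
\[
(T_\sigma w)(\omega)=S_\sigma\big[w(\omega-\iota(\sigma))\big].
\]
By (\ref{contr}), the map $T_\sigma:\mathcal B\to L^1(\G\times Y)$ is nonexpansive and preserves the integral. The function $T_\sigma w$ depends continuously on $\sigma$. This is clear for continuous $w$, and follows in general by density.

\begin{lemma}\label{fixed}
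If $w\in\mathcal B$ and $T_\sigma w=w$ for all $\sigma>0$, then $w=\widehat k$ almost everywhere for some $k\in\cA$.
\end{lemma}

\pf{Lemma \ref{fixed}} For $h\in\G$ let $D_h(\omega)=\|w(\omega+h)-w(\omega)\|$. By (\ref{contr}), $D_h(\omega+\iota(\sigma))\le D_h(\omega)$ almost everywhere. The two sides have the same integral, so they are equal. By ergodicity $D_h$ coincides almost everywhere with its mean, and this mean tends to zero as $h\to0$.

Thus translations of $w$ are continuous in $L^\infty(\G;L^1(Y))$. The convolutions of $w$ with a continuous approximate identity converge in this space, so $w$ has a continuous representative. It satisfies $w(\omega+\iota(\sigma))=S_\sigma w(\omega)$ for all $\omega$. Hence $k=w(0)$ belongs to $\cA$ and $\widehat k=w$. \fin

\section{Dilation operator and convergence results}\label{s5}

Here we assume (A.1)--(A.3). We study the dilated functions first in the initial layer and then at positive macroscopic times.

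\subsection{Definition and the initial layer}

As in \cite{adh,ajpv}, set
\[
(\De u)(t,x,y)=u\Big(t,\ve\Big[\frac x\ve\Big]+\ve y\Big),\quad y\in Y,\qquad U^\ve=\De u^\ve .
\]
The operator $\De$ commutes with pointwise operations and turns $\psi(x/\ve)$ into $\psi(y)$ when $\psi$ is periodic. It preserves integrals: $\int u\,dx=\iint\De u\,dy\,dx$.

\begin{lemma}\label{layer}
For every $\tau\ge0$ and every ball $B$,
\[
\int_B\|U^\ve(\ve\tau,x)-S_\tau u_0(x)\|\,dx\to0\quad\text{as }\ve\to0 .
\]
\end{lemma}

\pf{Lemma \ref{layer}} Freeze $x$. The function $(\tau,y)\mapsto u^\ve(\ve\tau,\ve[x/\ve]+\ve y)$ is an entropy solution of (\ref{local}) for $y\in\R^d$. On the cube $Y+n$, $n\in\mathbb Z^d$, its datum is $\De u_0^\ve(x+\ve n)$. By (K.3),
\[
\|U^\ve(\ve\tau,x)-S_\tau u_0(x)\|\le\sum_{|n|\le L\tau+2\sqrt d}\|\De u_0^\ve(x+\ve n)-u_0(x)\| .
\]
Integrate over $B$, and use (A.2) and the continuity of translations in $L^1_{loc}$. \fin

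\subsection{The Young measure of the dilated functions}

Consider the images of $dt\,dx\,dy$ under the maps
\[
(t,x,y)\mapsto\big(t,x,\iota(t/\ve),y,U^\ve(t,x,y)\big)\in[0,\infty)\times\R^d\times\G\times\T^d\times I .
\]
Every sequence $\ve\to0$ has a subsequence along which these measures converge vaguely. We fix such a subsequence. By (\ref{equi}), the marginal of the limit in the first four variables is $dt\,dx\,d\omega\,dy$. The limit therefore disintegrates into probability measures $\nu=\nu_{t,x,\omega,y}$ on $I$.

Let $H(y,\lambda,r)$ be continuous, periodic in $y$ and uniformly Lipschitz in $r$. Let $w\in C(\G;L^1(Y))$ and $\varphi\in C_c([0,\infty)\times\R^d)$. Then
\begin{multline}\label{young}
\lim\iint\varphi\,H\Big(\frac x\ve,u^\ve,w\Big(\iota\Big(\frac t\ve\Big),\frac x\ve\Big)\Big)dx\,dt
=\lim\iint\varphi\int_YH\Big(y,U^\ve,w\Big(\iota\Big(\frac t\ve\Big),y\Big)\Big)dy\,dx\,dt\\
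=\iint\varphi\int_{\G\times Y}\int_IH\big(y,\lambda,w(\omega,y)\big)\,d\nu(\lambda)\,d\omega\,dy\,dx\,dt .
\end{multline}
The first equality holds because $\De\varphi\to\varphi$ uniformly. The second is the definition of $\nu$ when $w\in C(\G\times\T^d)$. It extends to general $w$ because mollifications in $y$ converge in $C(\G;L^1(Y))$. The inner integrals are uniformly bounded, so the second equality also holds for every integrable $\varphi$.

\subsection{Identification of the limit at a frozen point}

For $\theta\in(0,1)$ introduce the quantile
\[
w_\theta(t,x,\omega,y)=\inf\{r:\nu_{t,x,\omega,y}((-\infty,r])\ge\theta\}.
\]
It is jointly measurable, and $\int h\,d\nu=\int_0^1h(w_\theta)\,d\theta$ for continuous $h$.

\begin{lemma}\label{ident}
There is a measurable map $\cV:(0,\infty)\times\R^d\times(0,1)\to\cA$ such that $w_\theta(t,x,\cdot,\cdot)=\widehat{\cV}(t,x,\theta)$ for almost all $(t,x,\theta)$.
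\end{lemma}

\pf{Lemma \ref{ident}} For $w\in L^1(\G\times Y)$ put
\[
J_{t,x}(w)=\int_{\G\times Y}\int_I|\lambda-w(\omega,y)|\,d\nu_{t,x,\omega,y}(\lambda)\,d\omega\,dy .
\]
Let $w\in\mathcal B\cap C(\G;L^1(Y))$, $\sigma>0$ and $0\le\varphi\in C^1_c((0,\infty)\times\R^d)$. Apply (\ref{short}) with the test function $\varphi(t,\cdot)$ and with $\psi=w(\iota(t/\ve))$. Note that
\[
S_\sigma\psi=(T_\sigma w)\Big(\iota\Big(\frac{t+\ve\sigma}\ve\Big)\Big).
\]
Integrate in $t$, shift the time by $\ve\sigma$ on the left-hand side, and use (\ref{young}). This gives
\[
\iint\varphi\,J_{t,x}(T_\sigma w)\,dx\,dt\le\iint\varphi\,J_{t,x}(w)\,dx\,dt .
\]
Let $w$ run over a countable dense subset of $\mathcal B$ and $\sigma$ over the positive rationals. Both $J_{t,x}$ and $T_\sigma$ are nonexpansive, and $T_\sigma w$ is continuous in $\sigma$. Hence, for $(t,x)$ outside one null set,
\begin{equation}\label{lyap}
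J_{t,x}(T_\sigma w)\le J_{t,x}(w)\qquad\text{for all }w\in\mathcal B,\ \sigma>0 .
\end{equation}

Freeze such a point $(t,x)$. For each $(\omega,y)$, the convex function
\[
r\mapsto\int_I|\lambda-r|\,d\nu(\lambda)+(1-2\theta)\,r
\]
has right derivative $2\big(\nu((-\infty,r])-\theta\big)$. So $w_\theta$ is a minimizer. It is the only one unless $\theta$ is one of the countably many jump points of $\theta\mapsto w_\theta$. By Fubini's theorem, for almost every $\theta$ the function $w_\theta(t,x,\cdot,\cdot)\in\mathcal B$ is the unique minimizer in $L^1(\G\times Y)$ of
\[
J_{t,x}(w)+(1-2\theta)\int_{\G\times Y}w\,d\omega\,dy .
\]
By (\ref{lyap}) and the conservation of the integral, $T_\sigma w_\theta$ is also a minimizer. Therefore $T_\sigma w_\theta=w_\theta$ for all $\sigma>0$, and Lemma \ref{fixed} provides $\cV(t,x,\theta)\in\cA$. Measurability follows because $k\mapsto\widehat k$ is an isometry, by (\ref{iso}). \fin

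\section{Homogenization results}\label{s6}

We treat in turn the case of compact orbits, an example with persistent oscillations, and a degenerate case without a limit. The effective quantities are the following.
\begin{itemize}
\item[-] The effective flux of a state $k\in\cA$ is
\[
A^\star(k)=\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_YA(y,S_\tau k)\,dy\,d\tau=\int_{\G\times Y}A(y,\widehat k)\,d\omega\,dy .
\]
\item[-] The effective entropy flux of $k,l\in\cA$ is
\[
Q^\star(k,l)=A^\star(k\vee l)-A^\star(k\wedge l)=\int_{\G\times Y}q(y,\widehat k,\widehat l\,)\,d\omega\,dy .
\]
\end{itemize}
By (\ref{iso}), $Q^\star$ is symmetric and $L$-Lipschitz in each argument, and $|Q^\star(k,l)|\le L\|k-l\|$.

\subsection{Compact orbits: the effective model}

The unknown is a measurable function $V:(0,\infty)\times\R^d\to\cA$, and the effective model is
\begin{equation}\label{eff}
\left\{
\begin{array}{l}
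\partial_t\|V-k\|+\dv_xQ^\star(V,k)\le0\qquad\text{for every }k\in\cA;\\[2mm]
V(0,x)=V_0(x):=\Pi u_0(x).
\end{array}
\right.
\end{equation}
This means that, for all $k\in\cA$ and $0\le\varphi\in C^1_c([0,\infty)\times\R^d)$,
\begin{equation}\label{effw}
\iint\big\{\|V-k\|\,\partial_t\varphi+Q^\star(V,k)\cdot\nabla\varphi\big\}\,dx\,dt+\int\|V_0-k\|\,\varphi(0,x)\,dx\ge0 .
\end{equation}
When $\cA$ is totally ordered, these are Kruzhkov's inequalities for the scalar $\langle V\rangle$. In general the mean does not determine the state.

\begin{theorem}\label{main}
Assume (A.1)--(A.4). Then problem (\ref{eff}) has a unique solution $V$. As $\ve\to0$, without extraction of a subsequence,
\begin{equation}\label{strong}
\int_0^T\!\!\int_B\big\|\De u^\ve(t,x)-S_{t/\ve}V(t,x)\big\|\,dx\,dt\to0
\end{equation}
for every $T>0$ and every ball $B$. Moreover,
\begin{equation}\label{weak}
u^\ve\rightharpoonup\langle V\rangle,\qquad A\Big(\frac x\ve,u^\ve\Big)\rightharpoonup A^\star(V)\qquad\text{weakly-$*$ in }L^\infty .
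\end{equation}
If $V_0(x)$ is stationary for almost every $x$, then $V(t,x)$ is stationary for almost every $(t,x)$.
\end{theorem}

Together with Lemma \ref{comp}, this gives a statement in which the data need no preparation.

\begin{corollary}\label{cor}
Assume (A.1)--(A.3). If $A$ is non-degenerate on $I$, or if $A$ is any flux independent of $y$, then all the conclusions of Theorem \ref{main} hold.
\end{corollary}

\begin{remark}\rm
Non-degeneracy is the typical case. It holds if $\det(\partial_u^2A,\dots,\partial_u^{d+1}A)\ne0$ almost everywhere on $Y\times I$. Suppose that $I=[a,b]$ and that the constants $a,b$ are stationary. On $I$, add to $A$ the term $s(u-a)(b-u)(1,u,\dots,u^{d-1})$, which preserves these barriers. The determinant becomes a polynomial in $s$ of degree $d$ with a constant nonzero leading coefficient. So the new flux is non-degenerate for all but countably many $s$.

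A concrete example is the Buckley--Leverett flux with gravity in the plane, $A=\mathbf v(y)f(u)+\kappa(y)g(u)e_2$, where $\dv\mathbf v=0$ and $g(0)=g(1)=0$. Corollary \ref{cor} applies to every datum with values in $[0,1]$, provided that $\kappa\,\mathbf v\cdot e_1\ne0$ almost everywhere and that $1,u,f,g$ are linearly independent on each subinterval.
\end{remark}

\pf{Theorem \ref{main}} We work along the subsequence of Section \ref{s5}. We first show that the map $\cV$ of Lemma \ref{ident} solves (\ref{eff}) on average in $\theta$. We then prove uniqueness in this wider class, and deduce strong convergence.

\subsubsection{Passage to the limit in the entropy inequalities}

Fix $k\in\cA$ and $\tau>0$. Apply (K.2) to $u^\ve$ and $(S_{t/\ve}k)(x/\ve)$, with $t_1=\ve\tau$ and $t_2$ large. The space-time integrals converge by (\ref{young}) with $w=\widehat k$. Their limits are expressed through $\cV$ by Lemma \ref{ident} and (\ref{iso}). By Lemma \ref{layer}, the term at time $\ve\tau$ tends to
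\[
\int\|S_\tau u_0(x)-S_\tau k\|\,\varphi(0,x)\,dx .
\]
Now let $\tau\to\infty$. By (A.4) and Lemma \ref{aper}, the norm under the integral tends to $\|V_0(x)-k\|$ for almost every $x$. We obtain
\begin{multline}\label{proc}
\int_0^1\!\!\iint\big\{\|\cV-k\|\,\partial_t\varphi+Q^\star(\cV,k)\cdot\nabla\varphi\big\}\,dx\,dt\,d\theta\\
+\int\|V_0-k\|\,\varphi(0,x)\,dx\ge0
\end{multline}
for all $k\in\cA$ and all admissible $\varphi$.

\subsubsection{Uniqueness for the effective problem}

\begin{lemma}\label{uniq}
Let $\cV,\cV'$ be measurable $\cA$-valued maps satisfying (\ref{proc}) with the same $V_0$. Then $\cV(t,x,\theta)=\cV'(t,x,\theta')$ for almost all $(t,x,\theta,\theta')$.
\end{lemma}

\pf{Lemma \ref{uniq}} We begin with the initial trace. Take $\varphi=(1-t/h)_+\chi(x)$ in (\ref{proc}), with $0\le\chi\in C^1_c$. This gives
\[
\limsup_{h\to0}\frac1h\int_0^h\!\!\int\!\!\int_0^1\|\cV-k\|\,\chi\,d\theta\,dx\,dt\le\int\|V_0-k\|\,\chi\,dx .
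\]
The integrands are bounded, so $\chi$ may be the indicator of any bounded measurable set. Let $V_1$ be a simple $\cA$-valued function on a ball $B$. Summing over its level sets, we may replace $k$ by $V_1(x)$ and $\chi$ by $\mathbf 1_B$. Letting $V_1\to V_0$ in $L^1(B;L^1(Y))$ yields
\begin{equation}\label{trace}
\frac1h\int_0^h\!\!\int_B\int_0^1\|\cV-V_0\|\,d\theta\,dx\,dt\to0\qquad\text{as }h\to0 .
\end{equation}
The same holds for $\cV'$.

Next we double the variables. Write $z=(t,x)$, and let $\eta_\delta$ be an even mollifier on $\R^{1+d}$. For $0\le\varphi\in C^1_c((0,\infty)\times\R^d)$ and small $\delta$, use the test function $\varphi(\frac{z+z'}2)\eta_\delta(z-z')$. Write (\ref{proc}) for $\cV$ with $k=\cV'(z',\theta')$ and integrate in $(z',\theta')$. Then exchange the roles of $\cV$ and $\cV'$ and add. Since $Q^\star$ is symmetric, the derivatives of $\eta_\delta$ cancel.

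We can let $\delta\to0$, because $Q^\star$ is Lipschitz and translations are continuous in $L^1_{loc}$. It follows that the functions
\[
E=\int_0^1\!\!\int_0^1\|\cV(z,\theta)-\cV'(z,\theta')\|\,d\theta\,d\theta',\qquad
F=\int_0^1\!\!\int_0^1Q^\star\big(\cV(z,\theta),\cV'(z,\theta')\big)\,d\theta\,d\theta'
\]
satisfy $\partial_tE+\dv F\le0$ and $|F|\le LE$. Hence $t\mapsto\int_{B_{R-Lt}}E\,dx$ is essentially nonincreasing for every $R$. By (\ref{trace}) its mean over $(0,h)$ tends to zero. So $E=0$. \fin

\subsubsection{Strong convergence}

Lemma \ref{uniq} with $\cV'=\cV$ shows that $\cV(t,x,\theta)=V(t,x)$ does not depend on $\theta$. Thus $V$ solves (\ref{eff}), and the same lemma shows that it is the only solution. The measure $\nu_{t,x,\omega,y}$ is the Dirac mass at $\widehat V(t,x)(\omega,y)$. Taking $H=\lambda$ and $H=A(y,\lambda)$ in (\ref{young}) gives (\ref{weak}).

For $k\in\cA$ and a measurable set $M\subset(0,T)\times B$, (\ref{young}) and (\ref{iso}) give
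\[
\iint_M\|U^\ve-S_{t/\ve}k\|\,dx\,dt\to\iint_M\|V-k\|\,dx\,dt .
\]
Since $S_{t/\ve}$ is an isometry of $\cA$, for every simple $\cA$-valued function $V_1$ we obtain
\[
\limsup\int_0^T\!\!\int_B\|U^\ve-S_{t/\ve}V\|\,dx\,dt\le2\int_0^T\!\!\int_B\|V-V_1\|\,dx\,dt .
\]
This proves (\ref{strong}) along the subsequence. As $V$ is unique, the whole family converges.

Finally, suppose that $V_0$ is stationary. Both $\|k-l\|$ and $Q^\star(k,l)$ are unchanged when $S_\sigma$ is applied to $k$ and $l$. So $S_\sigma V$ solves (\ref{eff}) too. Hence $S_\sigma V=V$ almost everywhere for all rational $\sigma$, and then for all $\sigma$ by continuity. \fin

\subsection{Non-degenerate media with persistent oscillations}

One might hope that non-degeneracy forces every element of $\cA$ to be stationary. Theorem \ref{main} would then reduce to the well-prepared case after an initial layer. This is false.

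\begin{proposition}\label{osc}
For $d=2$ there are a non-degenerate flux and data satisfying (A.1)--(A.3) with the following properties. The initial profile $u_0(x)$ has mean zero for all $x$, the dilated functions have no strong limit, and the weak limit of $u^\ve$ is not zero.
\end{proposition}

\pf{Proposition \ref{osc}} Let $b=(2\pi)^{-1}\sin2\pi y_2$ and $a=b'=\cos2\pi y_2$. For $u\in I=[-\frac14,\frac14]$ define $c=c(y_2,u)\in(-\frac12,\frac12)$ by $u=c+ac^2/2$. Put $A=(c^4,c)$, and extend it outside $I$ so that (A.1) holds. When $a\ne0$ the polynomials $1$, $c+ac^2/2$, $c$, $c^4$ are linearly independent. So $A$ is non-degenerate on $I$.

For smooth solutions independent of $y_1$, equation (\ref{local}) reads
\[
(1+ac)\,\partial_\tau c+\partial_{y_2}c=0 .
\]
Let $\delta=1/5$. The constants $c=0$ and $c=\pm\delta$ give stationary solutions, and we take the last two as barriers. The relation
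\[
c=\delta\sin2\pi\vartheta,\qquad\vartheta=\tau-y_2-b(y_2)\,c ,
\]
defines a smooth function $c(\tau,y_2)$, because the right-hand side is a contraction in $c$. It is $1$-periodic in both variables, and differentiation shows that it solves the equation. Let $k\in\cA$ be the corresponding state $c+ac^2/2$ at $\tau=0$.

For fixed $y_2$ we have $d\tau=d\vartheta+b\,dc$. Therefore $\int_0^1h(c)\,d\tau=\int_0^1h(\delta\sin2\pi\vartheta)\,d\vartheta$ for every continuous $h$. Since $\langle a\rangle=0$, we get $\langle k\rangle=0$ and $A^\star(k)=(3\delta^4/8,0)$.

Take $u_0^\ve=k(x/\ve)$ for $x_1<0$ and $u_0^\ve=0$ for $x_1>0$. By (K.3), $u^\ve=(S_{t/\ve}k)(x/\ve)$ for $x_1<-Lt$, so $U^\ve$ has no strong limit. Likewise $u^\ve=0$ for $x_1>Lt$. The weak limit $\rho=\langle V\rangle$ does not depend on $x_2$. It vanishes for $|x_1|>Lt$ and satisfies $\partial_t\rho+\partial_{x_1}A_1^\star(V)=0$. Integrating in $x_1$ gives $\int\rho(t,x_1)\,dx_1=3\delta^4t/8$. \fin

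In this example the only stationary solution with values in $I$ that depends on $y_2$ alone and has mean zero is $0$. Replacing the data by it would give the wrong weak limit.

\subsection{Degenerate media: failure of homogenization}

Let $d=3$, and write $x=(x_1,x')$, $y=(y_1,y')$. Fix a smooth convex Lipschitz function $f$ with $f=0$ on $(-\infty,1]$ and $f(2)=1$. Let $g(u)=\exp\big(-\frac1{u(1-u)}\big)$ on $(0,1)$ and $g=0$ elsewhere, and put $g_*=g(\frac12)=\max g$. We consider
\begin{equation}\label{cex}
A(y,u)=f(u)\,(1,0,0)+\kappa(y')\,g(u)\,(0,1,\alpha),\qquad
u_0^\ve(x)=\begin{cases}2,&x_1<0,\\ \frac12,&x_1>0.\end{cases}
\end{equation}
The parameters range over the complete metrizable space
\[
\mathcal P=\big\{(\kappa,\alpha)\in C^\infty(\T^2)\times\R:\ \kappa\ge0,\ \kappa\text{ vanishes to infinite order at }0\big\}.
\]
Assumptions (A.1)--(A.3) hold with $\psi_-=0$, $\psi_+=2$ and $I=[0,2]$. Let $m_n=m_n(\kappa,\alpha)$ be the mean value of $u^{1/n}$ over
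\[
D=\{(t,x):\ 0<t<1,\ 2t/3<x_1<t,\ x'\in(0,1)^2\}.
\]

\begin{theorem}\label{fail}
For all $(\kappa,\alpha)$ in a dense $G_\delta$ subset of $\mathcal P$,
\begin{equation}\label{gap}
\liminf_{n\to\infty}m_n\le\frac12,\qquad\limsup_{n\to\infty}m_n\ge\frac34 .
\end{equation}
Thus $0\le u^\ve\le2$, but $u^\ve$ has no limit in the sense of distributions. For each of these fluxes, convergence also fails for some datum in $C_c^\infty(\R^3)$ independent of $\ve$.
\end{theorem}

The term $\kappa g(u)$ describes sedimentation in the direction $(1,\alpha)$. If the zeros of $\kappa$ block every line in this direction, the state $\frac12$ separates into layers with values $0$ and $1$. The invading state $2$ then runs along the latter with speed $1$. If almost no line is blocked, it advances with speed at most $2/3$. We shall show that both situations occur densely in $\mathcal P$.

\medskip
\pf{Theorem \ref{fail}} Let $Z(\tau,y')=S_\tau\frac12$. It does not depend on $y_1$, and $0\le Z\le1$. By uniqueness and (K.3), the solution $u^\ve$ is $\ve$-periodic in $x'$ and nonincreasing in $x_1$. With $Z^\ve=Z(t/\ve,x'/\ve)$ it satisfies
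\begin{equation}\label{sand}
Z^\ve\le u^\ve\le2,\qquad u^\ve=2\ \text{ for }x_1<-Lt,\qquad u^\ve=Z^\ve\ \text{ for }x_1>Lt .
\end{equation}

By a {\it line} we mean a curve $s\mapsto y'+s(1,\alpha)$ in $\T^2$. For solutions independent of $y_1$, the only spatial derivative in the entropy inequalities is taken along the lines. Apply Fubini's theorem with countably many constants and test functions. It shows that the restriction of such a solution to almost every line is an entropy solution of
\begin{equation}\label{line}
\partial_\tau z+\partial_s\big(\kappa(s)g(z)\big)=0 ,
\end{equation}
where $\kappa(s)$ denotes the restriction of $\kappa$.

\subsubsection{The local problem on a line}

If $z=z(s)$ satisfies $g(z)=0$ almost everywhere, the entropy inequality for (\ref{line}) with the constant $r$ reduces to
\begin{equation}\label{mono}
g(r)\,\kappa\,\partial_s\sgn(z-r)\ge0
\end{equation}
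in the sense of distributions.

\begin{lemma}\label{sed}
Let $z$ solve (\ref{line}) with $z(0)=\frac12$, and put $\mu=\inf_s\kappa(s)$. Let $(s_1,s_2)$ be a bounded component of $\{\kappa>\mu\}$. Then, as $\tau\to\infty$, the translates $z(\tau+\cdot,\cdot)$ converge in $L^1((0,1)\times(s_1,s_2))$ to a function $z_\infty(s)$. If $\mu=0$, then $z_\infty$ is the indicator of $(\frac{s_1+s_2}2,s_2)$. If $\mu>0$, then $z=\frac12$ almost everywhere on $\{\kappa=\mu\}$.
\end{lemma}

\pf{Lemma \ref{sed}} We claim that
\begin{equation}\label{fluxb}
\mu g_*\le\kappa g(z)\le\kappa g_* .
\end{equation}
Only the lower bound for $\mu>0$ needs proof. Let $v_-(s)\le\frac12\le v_+(s)$ be the roots of $\kappa(s)g(v)=\mu g_*$. They are continuous in $s$. For a constant $r$, the smooth function $h=\mu g_*-\kappa g(r)$ vanishes wherever $v_\pm=r$. So the entropy flux $\sgn(v_\pm-r)h$ is Lipschitz, with derivative $-\sgn(v_\pm-r)\kappa'g(r)$ almost everywhere. Thus $v_\pm$ are stationary entropy solutions, and $v_-\le z\le v_+$ by (K.3). This proves (\ref{fluxb}) and the last assertion of the lemma.

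By (\ref{fluxb}), the flux tends to $\mu g_*$, uniformly in time, as $s\to s_1$ or $s\to s_2$, and it is at least $\mu g_*$ in between. Hence $\int_{s_1}^{s_2}z$ is constant in $\tau$, and $\int_{s_1}^sz$ is nonincreasing for each $s\in(s_1,s_2)$. So $z(\tau)$ converges weakly on $(s_1,s_2)$ to some $z_\infty$. The flux is non-degenerate on $[0,1]$ for $s\in(s_1,s_2)$, and Theorem \ref{panov} makes the convergence of the translates strong.

The limit is a stationary entropy solution on $(s_1,s_2)$. Its flux is constant, and equals $\mu g_*$ by (\ref{fluxb}). If $\mu=0$, then $z_\infty\in\{0,1\}$, and (\ref{mono}) with $r=\frac12$ shows that $z_\infty$ is nondecreasing. Conservation of mass places the jump at the midpoint. \fin

\subsubsection{Media in which every line is blocked}

\begin{lemma}\label{walls}
Let $\alpha$ be irrational. Suppose that $\kappa$ vanishes near $0$ and that $|\{\kappa>0\}|\ge\frac12$. Then $\liminf m_n\ge\frac34$.
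\end{lemma}

\pf{Lemma \ref{walls}} The irrational flow on $\T^2$ is minimal. Hence on every line the components of $\{\kappa>0\}$ are intervals $(s_1,s_2)$ of uniformly bounded length. Let $P\subset\T^2$ be the union of their second halves. This is a Borel set, since the distances along the lines to the zero set of $\kappa$ are semicontinuous. Averaging along the lines gives $|P|=\frac12|\{\kappa>0\}|\ge\frac14$. By Lemma \ref{sed} and dominated convergence,
\begin{equation}\label{fill}
\liminf_{\tau\to\infty}\int_P\big(1-Z(\tau,y')\big)\,dy'=0 .
\end{equation}

We claim that
\[
w^\ve(t,x)=\big(1+\mathbf 1_{\{x_1<t\}}\big)\,\mathbf 1_P(x'/\ve)
\]
is an entropy solution of the microscopic equation. For fixed $x'$ it is either zero or the shock from $2$ to $1$ with speed $1$. This shock is admissible for the convex flux $f$. For fixed $(t,x_1)$ we have $g(w^\ve)=0$, so it remains to check (\ref{mono}) along the lines for $0<r<1$. That condition reads $\kappa\,\partial_s\mathbf 1_P\ge0$. It holds because $\kappa(s_2)=0$ at the end of each component, so that $\partial_s(\kappa\mathbf 1_P)-\kappa'\mathbf 1_P$ is a sum of positive masses at the midpoints. Adding the two parts of the entropy inequality proves the claim.

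Compare $w^\ve$ with $u^\ve$ at time $\ve\tau$. By (\ref{sand}), $(w^\ve-u^\ve)_+$ vanishes for $x_1<-L\ve\tau$, and it is at most $\mathbf 1_P(x'/\ve)(1-Z^\ve)$ for $x_1>\ve\tau$. So (K.3) gives
\[
\limsup_{\ve\to0}\iint_D(w^\ve-u^\ve)_+\,dx\,dt\le C\int_P\big(1-Z(\tau,y')\big)\,dy' ,
\]
with $C$ independent of $\tau$. By (\ref{fill}) the left-hand side is zero.

On $D$ we have $w^\ve=2\cdot\mathbf 1_P(x'/\ve)$. Since $Z^\ve\le1$ and $u^\ve\ge Z^\ve$, it follows that
\[
u^\ve\ge Z^\ve+\mathbf 1_P(x'/\ve)-(w^\ve-u^\ve)_+\qquad\text{on }D .
\]
The mean of $Z$ is $\frac12$, so $\liminf m_n\ge\frac12+|P|\ge\frac34$. \fin

\subsubsection{Media in which almost no line is blocked}

\begin{lemma}\label{open}
Let $\alpha$ be rational and let $\kappa>0$ on $\T^2\setminus\{0\}$. Then $m_n\to\frac12$.
\end{lemma}

\pf{Lemma \ref{open}} The lines are closed, and on all but one of them $\kappa$ has a positive minimum $\mu$. By Lemma \ref{sed} and dominated convergence, $Z(\tau+\cdot,\cdot)$ converges in $L^1((0,1)\times\T^2)$ to a function $Z_\infty(y')$. It is stationary by (K.4), and then $Z(\tau)\to Z_\infty$ by (\ref{contr}). Its mean on almost every line is $\frac12$.

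Thus (A.4) holds and $V_0$ is stationary. By Theorem \ref{main}, $U^\ve\to V$ strongly and $V(t,x)$ is stationary. The function $V$ does not depend on $x'$, by periodicity. It does not depend on $y_1$ either: by monotonicity, the oscillation of $U^\ve$ in $y_1$ has integral at most $2\ve$ with respect to $x_1$. By (\ref{sand}), $Z_\infty\le V\le2$, and $V=Z_\infty$ for $x_1>Lt$.

Freeze $(t,x)$ and restrict $V$ to a typical line. The flux $\kappa g(V)$ is constant along it. If this constant is positive, then $0<V<1$ on the line. If it is zero, then $V\in\{0\}\cup[1,2]$. In that case (\ref{mono}) shows that the periodic function $\sgn(V-\frac12)$ is nondecreasing, hence constant. So either $V\le1$ on the whole line, or $V\ge1$ on the whole line.

Let $m\in[\frac12,2]$ be the mean of $V$ on the line. Since $0\le f(u)\le(u-1)_+$ on $[0,2]$, in both cases the mean of $f(V)$ on the line is at most $(m-1)_+\le\frac23(m-\frac12)$. We average over the lines and pass to the limit in (\ref{micro}). The functions $\varrho=\langle V\rangle-\frac12$ and $F=\langle f(V)\rangle$ then satisfy
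\[
\partial_t\varrho+\partial_{x_1}F=0,\qquad0\le F\le\tfrac23\varrho,\qquad\varrho=0\ \text{ for }x_1>Lt ,
\]
and the initial value of $\varrho$ vanishes for $x_1>0$.

Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Then
\[
\frac d{dt}\int\varrho\,\chi\big(x_1-\tfrac23t\big)\,dx_1=\int\big(F-\tfrac23\varrho\big)\,\chi'\big(x_1-\tfrac23t\big)\,dx_1\le0 .
\]
Hence $\varrho=0$ for $x_1>2t/3$, and $m_n\to\frac12$ by (\ref{weak}). \fin

\subsubsection{The category argument}

Let $\kappa_0\in C^\infty(\T^2)$ vanish to infinite order at $0$ and be positive elsewhere. Replacing $\kappa$ by $\kappa+\delta\kappa_0$ and $\alpha$ by a nearby rational, we see that the parameters of Lemma \ref{open} are dense in $\mathcal P$.

Next let $0\le\zeta\le1$ be a smooth compactly supported function equal to $1$ near $0$. Multiply $\kappa+\delta\kappa_0$ by $1-\zeta(y'/h)$ near the origin. The product tends to $\kappa+\delta\kappa_0$ in $C^\infty$ as $h\to0$, because this function vanishes to infinite order. So the parameters of Lemma \ref{walls} are dense too.

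By (K.4), each $m_n$ is continuous on $\mathcal P$. For every $N\ge1$ the sets
\[
\bigcup_{n\ge N}\Big\{m_n>\frac34-\frac1N\Big\}\qquad\text{and}\qquad\bigcup_{n\ge N}\Big\{m_n<\frac12+\frac1N\Big\}
\]
are therefore open. They are dense by Lemmas \ref{walls} and \ref{open}. By Baire's theorem the intersection of all these sets is a dense $G_\delta$, and (\ref{gap}) holds on it. Since $u^\ve$ is bounded, convergence in the sense of distributions would imply the convergence of $m_n$.

Finally, fix one of these fluxes. Replace the datum in (\ref{cex}) by a function in $C_c^\infty(\R^3;[0,2])$ that is close to it in $L^1$ on a large ball. By (K.3) this can be done so that every $m_n$ changes by less than $1/10$. The new sequence still has no limit. \fin

\end{document}
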